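\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\euler}{\mathrm{e}}
\renewcommand{\phi}{\varphi}

\title{Sublogarithmic Expansion Suffices for\\ All Bounded Degree Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $\cT(n,\Delta)$-universal if it contains every tree with $n$ vertices and maximum degree at most $\Delta$. Johannsen, Krivelevich, and Samotij proved that $(n,d)$-expanders have this property for $d=7\Delta n^{2/3}$ and $\log n\le\Delta\le cn^{1/3}$. Han and Yang lowered the required expansion to $\min\{C\Delta\sqrt n,\Delta^{5\sqrt{\log n}}\}$. We prove that, for all $n$ and $\Delta$, it is enough to have
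\[
d\ge C\Delta\max\Big\{\Delta,\frac{\log n}{\log\log n}\Big\}.
\]
For $\Delta\ge\log n$ the condition reads $d\ge C\Delta^2$ and does not involve $n$. For bounded $\Delta$, it reduces the spectral ratio known to force universality from order $\log^3n$ to order $\log n/\log\log n$. It is also weak enough to hold in $G(n,C_\Delta\log n/n)$, so Montgomery's theorem on spanning trees in random graphs follows from expansion alone. The main new tool is a linking system of optimal depth in an arbitrary expander. We obtain it from the pigeonhole principle and a theorem on products of conjugates in the alternating group. Whether constant expansion suffices for bounded $\Delta$ remains open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Let $\cT(n,\Delta)$ be the family of trees on $n$ vertices in which no degree exceeds $\Delta$. A graph is \emph{$\cT(n,\Delta)$-universal} if each of these trees occurs in it as a subgraph. For fixed $\Delta$, Bhatt, Chung, Leighton, and Rosenberg~\cite{BCLR} built such graphs with exactly $n$ vertices and $O(n)$ edges. Their graphs are designed for the purpose. Here we ask how much expansion forces an arbitrary $n$-vertex graph to be universal.

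For bounded degree trees that miss a constant fraction of the vertices, constant expansion is enough. This goes back to Friedman and Pippenger~\cite{FP}, Haxell~\cite{Hax}, and Alon, Krivelevich, and Sudakov~\cite{AKS}. The last three authors asked whether the same is true for spanning trees. They phrased the question for \emph{$(n,r,\lambda)$-graphs}, that is, $r$-regular graphs on $n$ vertices whose non-trivial eigenvalues are at most $\lambda$ in absolute value: is such a graph $\cT(n,\Delta)$-universal once $r/\lambda$ exceeds a constant depending on $\Delta$? For $\Delta=2$, Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS} showed that it is. For $\Delta\ge3$ the question is open.

Random hosts are better understood. Krivelevich~\cite{Kri} studied the embedding of one given spanning tree in $G(n,p)$, and divided trees into those with many leaves and those with many long bare paths. Montgomery~\cite{Mon} proved that $G(n,C_\Delta\log n/n)$ is asymptotically almost surely (a.a.s.) $\cT(n,\Delta)$-universal for every fixed $\Delta$. Recently, Cohen Antonir, Lichev, and Zhukovskii~\cite{CLZ} showed that the constant can be chosen independently of $\Delta$. Both proofs use more about the random graph than its expansion.

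Johannsen, Krivelevich, and Samotij~\cite{JKS} introduced $(n,d)$-expanders, whose definition we recall in the next section. They proved that every $(n,7\Delta n^{2/3})$-expander is $\cT(n,\Delta)$-universal if $\log n\le\Delta\le cn^{1/3}$. Han and Yang~\cite{HY} showed that either of the conditions $d\ge C\Delta\sqrt n$ and $d\ge\Delta^{5\sqrt{\log n}}$ suffices. For $(n,r,\lambda)$-graphs and fixed $\Delta$, Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e~\cite{HMMP} used sorting networks to prove universality when $r/\lambda\ge C_\Delta\log^3n$. To our knowledge these are the best bounds so far (see also~\cite{Wang}). In this work, we improve all of them with a single theorem.

\subsection{Outline}
Section~\ref{sec:results} states our results and compares them with earlier ones. Section~\ref{sec:expander} develops the embedding tools, and Section~\ref{sec:linking} constructs linking systems. We prove the main theorem in Section~\ref{sec:universality} and apply it to random graphs in Section~\ref{sec:random}. Section~\ref{sec:conclusion} describes what is left open.

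\subsection{Notation}
Logarithms are natural, $[k]:=\{1,\dots,k\}$, and $\Delta\ge2$ is an integer. For a set $X$ of vertices, $\Gamma(X)$ is the set of vertices with a neighbor in $X$, and $N(X):=\Gamma(X)\setminus X$. We write $|T|$ for the number of vertices of a graph $T$. The \emph{length} of a path is its number of edges. A path in a tree is \emph{bare} if all its vertices have degree two in the tree. The group of even permutations of $[k]$ is $\Alt(k)$. In a product of permutations, the leftmost factor is applied first.

\section{Our Results}
\label{sec:results}

\subsection{Tree-Universality of \texorpdfstring{$(n,d)$}{(n,d)}-Expanders}
We use the notion of expansion from~\cite{JKS} without any change.
\begin{definition}[$(n,d)$-expander]
Let $d>0$ and $m:=\lceil n/(2d)\rceil$. An $n$-vertex graph is an \emph{$(n,d)$-expander} if
\begin{itemize}
\item[(E1):] every set $X$ of fewer than $m$ vertices satisfies $|N(X)|\ge d|X|$, and
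\item[(E2):] any two disjoint sets of $m$ vertices are joined by an edge.
\end{itemize}
\end{definition}

\begin{theorem}[Tree-Universality]
\label{thm:main}
There is an absolute constant $C$ with the following property. If $n\ge3$, $\Delta\ge2$, and
\[
d\ge C\Delta\max\Big\{\Delta,\frac{\log n}{\log\log n}\Big\},
\]
then every $(n,d)$-expander is $\cT(n,\Delta)$-universal.
\end{theorem}

In the range $\Delta\ge\log n$ considered in~\cite{JKS}, the factor $n^{2/3}$ of that paper and the factor $\sqrt n$ of~\cite{HY} are thus replaced by $\Delta$. For bounded $\Delta$, the required expansion drops from $\exp(O(\sqrt{\log n}))$ to $O(\log n/\log\log n)$. We prove Theorem~\ref{thm:main} in Section~\ref{sec:universality}.

The exponent of $\Delta$ cannot be lowered in a bound that covers all values of $\Delta$. Indeed, for $\Delta=\sqrt n+2$ there are $(n,c\Delta^2/\log n)$-expanders that are not $\cT(n,\Delta)$-universal~\cite[Theorem~2.8]{JKS}.

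\subsection{Linking Systems}
Trees with few leaves are embedded with the help of the following structure.
\begin{definition}[Linking System]
Let $I$ and $O$ be disjoint vertex sets of equal size in a graph $H$. Then $H$ is an \emph{$(I,O)$-linking system of depth $L$} if, for every bijection $f\colon I\to O$, the vertex set of $H$ can be partitioned into paths of length $L$ that join each $x\in I$ to $f(x)$.
\end{definition}
The linking systems found in expanders in~\cite{HMMP,DMMPS} have depth of order $\log^3n$. Systems of optimal depth were found in sparse random graphs in~\cite{CLZ}, using the randomness of the host. We show that expansion is enough.

\begin{theorem}
\label{thm:linking}
There is an absolute constant $C$ such that every $(n,d)$-expander with $C\le d<n/2$ contains a linking system of depth at most $C\log n/\log d$ on at least $n/C$ vertices.
\end{theorem}

For hosts of maximum degree $d^{O(1)}$ this depth is optimal up to the constant, since every vertex of $O$ must be within distance $L$ of every vertex of $I$.

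The idea of the proof, given in Section~\ref{sec:linking}, is the following. An expander can route any one permutation of $k\approx n\log d/\log n$ terminals along short disjoint paths. The difficulty is that the set of vertices used depends on the permutation. However, there are only $2^{O(n)}$ vertex sets, while there are $k!=d^{\Omega(n)}$ permutations. Hence many permutations use \emph{exactly the same} vertices. By a theorem of Gill, Lifshitz, Pyber, and Szab\'o~\cite{GLPS}, a bounded number of conjugates of this set of permutations multiply to $\Alt(k)$. Each conjugation is a single fixed permutation, which we can route once and for all.

\subsection{Random Graphs}
The expansion required in Theorem~\ref{thm:main} is present in $G(n,p)$ already when $pn$ is of order $\log n$. We derive the following statement in Section~\ref{sec:random}.
\begin{theorem}
\label{thm:gnp}
There is an absolute constant $C$ such that, for every $\Delta=\Delta(n)\ge2$, the random graph $G(n,p)$ is a.a.s.\ $\cT(n,\Delta)$-universal whenever $pn\ge C\Delta(\log n+\Delta\log\Delta)$.
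\end{theorem}
For fixed $\Delta$, this is a new proof of the theorem of Montgomery~\cite{Mon}, although it does not give the $\Delta$-independent constant of~\cite{CLZ}. For growing $\Delta$, it improves the bounds that follow from~\cite{JKS,HY}.

\subsection{Spectral Expanders}
An $(n,r,\lambda)$-graph with $\lambda<r/8$ is an $(n,r/(2\lambda))$-expander~\cite{HY}. Theorem~\ref{thm:main} therefore gives the following.
\begin{corollary}
There is an absolute constant $C$ such that every $(n,r,\lambda)$-graph with $n\ge3$ and $r/\lambda\ge C\Delta\max\{\Delta,\log n/\log\log n\}$ is $\cT(n,\Delta)$-universal.
\end{corollary}
For fixed $\Delta$, this goes below the bound $\log^{1+o(1)}n$ that was proposed as a target in~\cite{HMMP}.

\section{Properties of \texorpdfstring{$(n,d)$}{(n,d)}-Expanders}
\label{sec:expander}
In Sections~\ref{sec:expander}--\ref{sec:universality}, $M$ is the absolute constant of Theorem~\ref{thm:glps} below, and $d_0$ is an absolute constant that is large in terms of $M$. We fix an $(n,d)$-expander $G$ with vertex set $V$ and $d_0\le d<n/2$. In particular, $n$ is large. Let
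\[
m:=\Big\lceil\frac n{2d}\Big\rceil,\qquad q:=\Big\lfloor\frac d{400}\Big\rfloor,\qquad D:=4q,\qquad \ell:=\Big\lceil\frac{\log n}{\log q}\Big\rceil.
\]
Since $m\le n/d$ and $\sqrt d\le q<n$, we have
\begin{equation}
\label{eq:parameters}
q^\ell\ge m,\qquad \ell\le\frac{3\log n}{\log d},\qquad (2D+3)m\le\frac n{10},\qquad 4m+4\ell\le\frac n{10}.
\end{equation}
We often use (E2) in the form that fewer than $m$ vertices lie outside $X\cup N(X)$ whenever $|X|\ge m$.

\subsection{Extending Partial Embeddings}
This subsection is a version of the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Hax}. It includes the observation, due to Johannsen, that embedding steps can be undone (see~\cite{Gle,Mon,DKN}). Our bookkeeping differs slightly from the usual one, so we include the proofs.

\begin{definition}[Reservation]
A \emph{reservation} is a set $S\subseteq V$ of \emph{reserved} vertices in which every $u\in S$ is assigned one of its neighbors as its \emph{sponsor}. Sponsors need not be reserved. The \emph{load} $w(v)$ of a vertex $v$ is the number of vertices it sponsors, and $w(X):=\sum_{v\in X}w(v)$. For a positive integer $K$, the reservation is \emph{$K$-extendable} if
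\begin{equation}
\label{eq:extendable}
|\Gamma(X)\setminus S|+w(X)\ge K|X|\qquad\text{for all $X\subseteq V$ with $|X|\le2m$.}
\end{equation}
It is \emph{safe} if it is $D$-extendable, $|S|\le3n/4$, and no load exceeds $q$.
\end{definition}
A $K$-extendable reservation is clearly $K'$-extendable for all $K'\le K$.

\begin{lemma}[Extension]
\label{lem:extension}
\leavevmode
\begin{enumerate}[(i)]
\item The empty reservation is $D$-extendable.
\item A $K$-extendable reservation stays $K$-extendable if we release any of its vertices, that is, remove them from $S$.
\item If a reservation is $K$-extendable, $|S|\le n-(2K+3)m$, and $w(v)<K$, then we can reserve one more vertex, with sponsor $v$, so that the reservation stays $K$-extendable.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E2), for every set $S$ we have
\begin{equation}
\label{eq:large}
|\Gamma(X)\setminus S|>n-|S|-3m\qquad\text{whenever $m\le|X|\le2m$.}
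\end{equation}
Part~(i) follows from (E1) if $|X|<m$, and from \eqref{eq:large} and \eqref{eq:parameters} otherwise.

For~(ii), suppose that we release $u$. This lowers $w(X)$ only if the sponsor of $u$ is in $X$. In that case $u\in\Gamma(X)$, so $|\Gamma(X)\setminus S|$ grows by one.

For~(iii), let $f(X):=|\Gamma(X)\setminus S|+w(X)-K|X|$, which is a submodular function. Call $X$ \emph{tight} if $|X|\le2m$ and $f(X)=0$. By \eqref{eq:large}, tight sets have fewer than $m$ elements. If $X$ and $Y$ are tight, then $|X\cup Y|\le2m$ and $f(X\cup Y)+f(X\cap Y)\le0$, so $X\cup Y$ is tight. Hence the union $X_0$ of all tight sets that avoid $v$ is tight. From $f(X_0\cup\{v\})\ge0$ and $w(v)<K$ we see that $v$ has a neighbor $u\notin S\cup\Gamma(X_0)$. Reserve $u$ with sponsor $v$. If $v\in X$, then $f(X)$ does not change. If $v\notin X$, then $f(X)$ drops by at most one, and it drops only if $u\in\Gamma(X)$, in which case $X$ was not tight.
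\end{proof}

We apply part~(iii) mostly in two ways. To reserve $t$ \emph{fresh} vertices means to reserve $t$ new vertices with $t$ distinct sponsors, chosen arbitrarily. This raises each load by at most one. To \emph{grow} a tree from an embedded vertex means to embed its other vertices one by one on newly reserved vertices, each sponsored by the image of its parent. By \eqref{eq:parameters}, both operations preserve $D$-extendability as long as $|S|\le9n/10$ and all loads stay below $D$.

\begin{lemma}[Connection]
\label{lem:connection}
Consider a safe reservation $S$. Let $a\ge0$ and $b\ge1$ be integers with $a+b\le4\ell$, and let $X\subseteq S$ and $Y\subseteq V$ satisfy $|X|\ge m/q^a$ and $|Y|\ge m/q^b$. Then there are a path $xu_1\dots u_{a+b}$ with $x\in X$ and $u_1,\dots,u_{a+b}\notin S$, and a neighbor $y\in Y$ of $u_{a+b}$, with the following property. The reservation stays $D$-extendable if we add $u_1,\dots,u_a$, each sponsored by its predecessor, and $u_{a+1},\dots,u_{a+b}$, each sponsored by its successor. Here $y$ counts as the successor of $u_{a+b}$.
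\end{lemma}

\begin{proof}
Choose $X_0\subseteq X$ of size $\lceil m/q^a\rceil$. For $i=1,\dots,a$, reserve a set $X_i$ of $\lceil m/q^{a-i}\rceil$ new vertices whose sponsors lie in $X_{i-1}$, using each sponsor at most $q$ times. In the same way, choose $Y_0\subseteq Y$ and reserve sets $Y_1,\dots,Y_b$, where $|Y_i|=\lceil m/q^{b-i}\rceil$. This adds at most $4m+4\ell\le n/10$ vertices. All these sets except $Y_0$ are pairwise disjoint, so no load exceeds $3q<D$. Thus Lemma~\ref{lem:extension}(iii) applies at each step.

The sets $X_a$ and $Y_b$ are disjoint and have size $m$, so some edge joins them. Follow the sponsors from the two ends of this edge back to $X_0$ and $Y_0$, and release all other new vertices.
\end{proof}

Taking $X=\{x\}$, $Y=\{y\}$, and $a=\ell$, we obtain the following special case.
\begin{corollary}[Prescribed Ends]
\label{cor:path}
In a safe reservation, any two distinct reserved vertices can be joined by a path of any given length between $2\ell+1$ and $4\ell+1$ whose inner vertices are newly reserved. The reservation stays $D$-extendable. Loads change only on the path, and by at most one.
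\end{corollary}

\subsection{Matchmakers}
Our embeddings end with a perfect matching onto the unused vertices. Extendability gives Hall's condition on one side of this matching. For the other side we use a variant of the matchmaking sets of Glebov, Johannsen, and Krivelevich (see~\cite{Gle,Mon,CLZ}).

\begin{definition}[Matchmaker]
A set $A\subseteq V$ is a \emph{matchmaker} if $|N(Y)\cap A|\ge|Y|$ for all $Y\subseteq V\setminus A$ with $|Y|\le m$.
\end{definition}

\begin{lemma}[Exceptional Set]
\label{lem:exceptional}
For every set $A_0$ of $3m$ vertices there is a set $B$ of fewer than $m$ vertices with the following property. If $A\supseteq A_0$ and the vertices of $B$ have distinct neighbors in $A\setminus A_0$, then $A$ is a matchmaker.
\end{lemma}

\begin{proof}
Call $Y\subseteq V\setminus A_0$ \emph{deficient} if $|N(Y)\cap A_0|\le|Y|\le2m$. By (E2), deficient sets have fewer than $m$ elements. Let $B$ be a largest deficient set, possibly empty, and let $A$ be as in the statement. Consider $Y\subseteq V\setminus A$ with $|Y|\le m$. The set $Y\setminus B$ has at least $|Y\setminus B|$ neighbors in $A_0$, since otherwise $B\cup Y$ would be a larger deficient set. The set $Y\cap B$ has at least $|Y\cap B|$ neighbors in $A\setminus A_0$.
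\end{proof}

\begin{lemma}[Completion]
\label{lem:completion}
Consider a $K$-extendable reservation $S$ in which all loads are less than $K$, and let $W:=V\setminus S$. If $A\subseteq S$ is a matchmaker with $|A|=|W|$, then $G$ contains a perfect matching between $A$ and $W$.
\end{lemma}

\begin{proof}
Otherwise, Hall's theorem gives sets $X\subseteq A$ and $Y\subseteq W$ with no edge between them and with $|X|+|Y|>|A|$. By (E2), one of them has fewer than $m$ elements. If it is $X$, then \eqref{eq:extendable} shows that $X$ has at least $|X|$ neighbors in $W$. If it is $Y$, then $Y$ has at least $|Y|$ neighbors in the matchmaker $A$. In both cases $|X|+|Y|\le|A|$, a contradiction.
\end{proof}

\section{Linking Systems in \texorpdfstring{$(n,d)$}{(n,d)}-Expanders}
\label{sec:linking}
The only deep result that we use is due to Gill, Lifshitz, Pyber, and Szab\'o~\cite[Theorem~1.3]{GLPS}. It settles a conjecture of Liebeck, Nikolov, and Shalev~\cite{LNS} for large subsets of finite simple groups. We state it for alternating groups and the exponent $1/2$.

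\begin{theorem}[\cite{GLPS}]
\label{thm:glps}
There is an absolute constant $M$ with the following property. If $k\ge5$ and $\cA\subseteq\Alt(k)$ satisfies $|\cA|\ge|\Alt(k)|^{1/2}$, then there are $\gamma_1,\dots,\gamma_M\in\Alt(k)$ such that
\[
(\gamma_1^{-1}\cA\gamma_1)\cdots(\gamma_M^{-1}\cA\gamma_M)=\Alt(k).
\]
\end{theorem}

From now on, let
\[
h:=2\ell+1,\qquad L:=2Mh+1,\qquad k:=\Big\lfloor\frac n{200M\ell}\Big\rfloor.
\]
As $n$ is large and $\ell\le3\log n$, we have $k\ge n/(201M\ell)\ge2\ell+5$ and $\log(k!/2)\ge\frac12k\log n$. Together with $\ell\le3\log n/\log d$ and $d\ge d_0$, this gives
\begin{equation}
\label{eq:entropy}
\log|\Alt(k)|\ge\frac{n\log d}{1206M}\ge2n\log(M+1).
\end{equation}

\begin{lemma}[Linking]
\label{lem:linking}
Consider a $D$-extendable reservation $S$ with $|S|+k(L-1)\le3n/4$ in which no load exceeds $q-4$. Let $I,O\subseteq S$ be disjoint sets of size $k$. Then we can reserve a set $U$ of $k(L-1)$ new vertices such that $G[I\cup U\cup O]$ is an $(I,O)$-linking system of depth $L$. The reservation stays $D$-extendable, and each load grows by at most four.
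\end{lemma}

\begin{proof}
The system has layers $Z_0=I,Z_1,\dots,Z_{2M},Z_{2M+1}=O$ of size $k$. We label their vertices as $Z_j=\{z_j(1),\dots,z_j(k)\}$. A family of $k$ disjoint paths from $Z_j$ to $Z_{j+1}$ \emph{realizes} a permutation $\sigma$ if it joins $z_j(t)$ to $z_{j+1}(\sigma(t))$ for all $t\in[k]$. We check at the end that the reservation is safe throughout the construction.

\emph{Step 1: the layers and a parity switch.} Reserve $(2M-2)k+(k-2\ell+1)$ fresh vertices. Use $(2M-2)k$ of them to form $Z_3,\dots,Z_{2M}$. Let each of the others sponsor one new vertex, which gives $k-2\ell+1$ disjoint edges. By Corollary~\ref{cor:path}, we can join the ends of one of these edges by a path of length $4\ell-1$. The resulting cycle of length $4\ell$ and the remaining $k-2\ell$ edges form a bipartite graph with two classes of size $k$, which we take as $Z_1$ and $Z_2$. This graph has two perfect matchings. Label $Z_1$ and $Z_2$ so that one of them realizes the identity. The other one then realizes a cycle of length $2\ell$, which is an odd permutation.

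\emph{Step 2: many permutations on the same vertices.} Let $\sigma\in\Alt(k)$. Starting from the reservation of Step~1, apply Corollary~\ref{cor:path} $Mk$ times to find, for every $i\in[M]$, paths of length $h$ from $Z_{2i}$ to $Z_{2i+1}$ that realize $\sigma$. Let $U_i(\sigma)$ be the set of their inner vertices. We do this separately for each $\sigma$, always starting from the same reservation.

The sets $U_1(\sigma),\dots,U_M(\sigma)$ are disjoint subsets of $V$, so this sequence takes at most $(M+1)^n$ values. Let $(U_1,\dots,U_M)$ be a most frequent value, and let $\cA$ be the set of all $\sigma$ that produce it. By \eqref{eq:entropy},
\[
|\cA|\ge(M+1)^{-n}|\Alt(k)|\ge|\Alt(k)|^{1/2}.
\]
For every $i\in[M]$ and every $\sigma\in\cA$, the set $Z_{2i}\cup U_i\cup Z_{2i+1}$ can be partitioned into paths of length $h$ that realize $\sigma$. These $M$ sets are disjoint, so we may use different elements of $\cA$ in different sets. We continue with the reservation obtained for one arbitrary element of $\cA$. It contains $U_1\cup\dots\cup U_M$.

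\emph{Step 3: fixed connections.} Apply Theorem~\ref{thm:glps} to $\cA$ and let $g_i:=\gamma_i\gamma_{i+1}^{-1}$. Then
\begin{equation}
\label{eq:product}
\cA\,g_1\,\cA\,g_2\cdots g_{M-1}\,\cA=\gamma_1\Alt(k)\gamma_M^{-1}=\Alt(k).
\end{equation}
Use Corollary~\ref{cor:path} to reserve paths of length $h$ from $Z_{2i+1}$ to $Z_{2i+2}$ that realize $g_i$, for all $i\in[M-1]$. Likewise, reserve paths of length $h$ from $Z_0$ to $Z_1$ that realize the identity.

Let $U$ be the set of vertices that we have added. It has $2Mk+2Mk(h-1)=k(L-1)$ elements. A vertex sponsors at most one fresh vertex and at most one end of an edge in Step~1, and it lies on at most two of the paths given by Corollary~\ref{cor:path}. So each load grows by at most four, and the reservation was indeed always safe.

Finally, let $f\colon I\to O$ be a bijection, viewed as a permutation of $[k]$. Choose the matching between $Z_1$ and $Z_2$ whose permutation $\tau$ has the same parity as $f$. By \eqref{eq:product}, we can write $f=\tau\sigma_1g_1\sigma_2\cdots g_{M-1}\sigma_M$ with $\sigma_i\in\cA$. Realize $\sigma_i$ on $Z_{2i}\cup U_i\cup Z_{2i+1}$ for each $i$. Together with the matching and the paths of Step~3, this partitions $I\cup U\cup O$ into paths of length $2Mh+1=L$ that join each $x\in I$ to $f(x)$.
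\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linking}]
Starting from the empty reservation, reserve $2k$ fresh vertices to form $I$ and $O$. Since $4M\ell\le L\le7M\ell$, we have $n/51\le k(L+1)\le3n/4$. Lemma~\ref{lem:linking} gives a linking system on $k(L+1)$ vertices of depth $L\le21M\log n/\log d$.
\end{proof}

\section{Tree-Universality of \texorpdfstring{$(n,d)$}{(n,d)}-Expanders}
\label{sec:universality}
In this section we prove Theorem~\ref{thm:main}. We need two facts about trees. The first is standard and is used in the same way in~\cite{Mon}.

\begin{lemma}[Splitting]
\label{lem:split}
Let $T$ be a tree and $Q\subseteq V(T)$. Then $T$ is the union of two subtrees that share exactly one vertex and contain at least $|Q|/3$ vertices of $Q$ each.
\end{lemma}

\begin{proof}
Choose $v$ such that no component of $T-v$ contains more than $|Q|/2$ vertices of $Q$. Start with $\{v\}$ and add components, in decreasing order of their number of vertices from $Q$, until the subtree contains at least $|Q|/3$ vertices of $Q$. The added components contain at most $2|Q|/3$ vertices of $Q$. The other components, together with $v$, form the second subtree.
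\end{proof}

Given a rooted tree and a set $Q$ of its vertices, an \emph{arm} is a path that leads away from the root and ends in $Q$.

\begin{lemma}[Disjoint Arms]
\label{lem:arms}
Let $R$ be a rooted tree of maximum degree at most $\Delta$, let $Q\subseteq V(R)$, and let $s\ge1$. Then $R$ contains at least $|Q|/(2\Delta^s)-1/2$ vertex-disjoint arms of length $s$.
\end{lemma}

\begin{proof}
As long as some remaining vertex of $Q$ has depth at least $s$, take a deepest one and the arm of length $s$ that ends in it. Delete the first vertex of this arm with all its descendants. This deletes at most $1+\Delta+\dots+\Delta^s\le2\Delta^s$ vertices of $Q$. When the process stops, at most $\Delta^s$ vertices of $Q$ remain.
\end{proof}

Now let $n$, $\Delta$, and $d$ be as in Theorem~\ref{thm:main}, where $C$ is large in terms of $d_0$ and $M$. If $d\ge n/2$, then (E2) says that the graph is complete. We may therefore assume that $d_0\le d<n/2$ and use the notation of the previous two sections. Let $K:=\Delta+10$. From $d\ge C\Delta^2$ and $m\le n/d$ we get
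\begin{equation}
\label{eq:degree}
q\ge3\Delta^2+10\ge K,\qquad 100\Delta^2m\le\frac n4,\qquad (2K+3)m\le14\Delta m.
\end{equation}
We also have $d\ge\sqrt{\log n}$, so $\ell\le6\log n/\log\log n\le6d/(C\Delta)$. Consequently,
\begin{equation}
\label{eq:wires}
k\ge\frac{n}{201M\ell}\ge\frac{C\Delta m}{1206M}\ge200\Delta m.
\end{equation}

Let $T\in\cT(n,\Delta)$, and let $P$ be the set of vertices of $T$ that are adjacent to a leaf. In the spirit of~\cite{Kri,JKS}, we distinguish two cases.

\paragraph{Case 1.} \emph{$|P|\ge100\Delta m$.}

We set aside one leaf at each vertex of $P$ and embed the rest of $T$ so that the image of $P$ is a matchmaker. Lemma~\ref{lem:completion} (Completion) then places the leaves. To obtain a matchmaker, we steer vertices of $P$ to neighbors of an exceptional set, in stages that use longer and longer arms. The idea of such stages comes from Montgomery's method for covering a prescribed set~\cite{Mon}. This case is treated in Proposition~\ref{prop:leaves}.

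\paragraph{Case 2.} \emph{$|P|<100\Delta m$.}

Here $T$ has $k$ long bare paths, each of which takes up one of the last $k$ unused vertices. We insert these vertices by two perfect matchings, which connect the two parts of the paths in an uncontrolled order. As in~\cite{HMMP,CLZ}, a linking system restores the correct order. This case is treated in Proposition~\ref{prop:paths}.

\begin{proposition}[Case 1]
\label{prop:leaves}
If $|P|\ge100\Delta m$, then $G$ contains a copy of $T$.
\end{proposition}

\begin{proof}
Obtain $T^-$ from $T$ by deleting one leaf adjacent to each vertex of $P$. Lemma~\ref{lem:split} (Splitting) with $Q=V(T^-)$ splits $T^-$ into subtrees $T'$ and $T''$ with at most $2n/3+1\le3n/4$ vertices each. We may assume that $T'$ contains at least half of $P$.

Let $T_0:=T'$, rooted anywhere. For $j=0,\dots,\ell$, apply Lemma~\ref{lem:split} with $Q=P\cap V(T_j)$ to split $T_j$ into subtrees $R_j$ and $T_{j+1}$. Name them so that $R_j$ contains the root of $T_j$, which becomes its root, and root $T_{j+1}$ at their common vertex. Then
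\begin{equation}
\label{eq:parents}
|P\cap V(R_j)|\ge\frac{|P|}{2\cdot3^{j+1}}.
\end{equation}

We construct an embedding $\phi$ whose image is the set of reserved vertices. Reserve one fresh vertex and grow $R_0$ from it. By \eqref{eq:parents}, we can choose a set $A_0$ of $3m$ images of vertices in $P\cap V(R_0)$. Let $B$ be the set given by Lemma~\ref{lem:exceptional} (Exceptional Set). To \emph{serve} a vertex $y\in B$ means to assign to it a vertex $p\in P\setminus V(R_0)$ such that $\phi(p)$ is adjacent to $y$, where different vertices of $B$ get different vertices $p$.

Apart from the first vertex, each reserved vertex $\phi(v)$ will be sponsored by the image of a neighbor of $v$ in $T$, or by the vertex of $B$ to which $v$ is assigned. Hence no load ever exceeds $\Delta+2$, and a $D$-extendable reservation is safe while we embed $T'$.

We claim that, for $j=0,\dots,\ell$, we can embed $R_0\cup\dots\cup R_j$ with a $D$-extendable reservation so that fewer than $m/q^j$ vertices of $B$ are unserved. For $j=0$ this holds because $|B|<m$. Suppose that it holds for some $j<\ell$, and let $B_j$ be the set of unserved vertices. If $B_j$ is empty, we simply grow $R_{j+1}$. Otherwise $m/q^j>1$. By Lemma~\ref{lem:arms} (Disjoint Arms), \eqref{eq:parents}, and \eqref{eq:degree}, the tree $R_{j+1}$ contains at least
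\[
\frac{100\Delta m}{4\cdot3^{j+2}\Delta^{2j+1}}-\frac12=\frac{25}9\cdot\frac m{(3\Delta^2)^j}-\frac12\ge\frac{2m}{q^j}
\]
disjoint arms of length $2j+1$ that end in $P$. Number them in non-decreasing order of the depths of their first vertices.

A \emph{configuration} consists of an extension of $\phi$ to $R_{j+1}$ and a set of \emph{successful} arms, subject to two conditions.
\begin{itemize}
\item The last vertices of the successful arms serve distinct vertices of $B_j$.
\item The reservation is $D$-extendable when the new sponsors are chosen as follows. On a successful arm, the image of each of the last $j+1$ vertices is sponsored by the image of the next vertex, or by the served vertex if there is no next one. Every other new vertex is sponsored by the image of its parent.
\end{itemize}
Growing $R_{j+1}$ gives a configuration without successful arms. Choose a configuration for which the indicator vector of the successful arms is lexicographically largest.

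Suppose that the set $Y$ of vertices of $B_j$ that are still unserved has size at least $m/q^{j+1}$. At most $|B_j|<m/q^j$ arms are successful. So the set $X$ of images of the first vertices of unsuccessful arms has size at least $m/q^j$. Apply Lemma~\ref{lem:connection} (Connection) with $a=j$ and $b=j+1$. We obtain and reserve a new path of length $2j+1$ from some $x\in X$ to a neighbor of some $y\in Y$. Let the arm belonging to $x$ have number $i$ and second vertex $v$. Release the old images of $v$ and its descendants in $R_{j+1}$, and declare the arms among these vertices unsuccessful. Embed arm $i$ along the new path, let its last vertex serve $y$, and grow the other descendants of $v$ again.

Every other arm avoids $v$, so it either consists of descendants of $v$ or contains none of them. In the first case it starts deeper than arm $i$ and has a larger number. In the second case it is unaffected. We thus have a configuration in which arm $i$ has become successful and all earlier arms have kept their status. This contradicts the maximality, and the claim follows.

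Since $m/q^\ell\le1$, all of $B$ is served once $R_\ell$ is embedded. From here on we only keep the reservation $K$-extendable. By \eqref{eq:degree} we have $|T^-|=n-|P|\le n-(2K+3)m$, so Lemma~\ref{lem:extension}(iii) allows us to grow $T_{\ell+1}$ and then $T''$. Now $T^-$ is embedded, exactly $|P|$ vertices are unreserved, and all loads are less than $K$. The set $\phi(P)$ is a matchmaker by the choice of $B$. Lemma~\ref{lem:completion} (Completion) matches $\phi(P)$ to the unreserved vertices, which embeds the deleted leaves.
\end{proof}

\begin{proposition}[Case 2]
\label{prop:paths}
If $|P|<100\Delta m$, then $G$ contains a copy of $T$.
\end{proposition}

\begin{proof}
Let $L^*:=h+2+L$. Then $L^*+1\le13M\ell$, and hence $k(L^*+1)\le n/10$. By Lemma~\ref{lem:split} (Splitting), we can split $T$ into subtrees $T'$ and $T''$ with at most $3n/4$ vertices each. Let $z$ be their common vertex.

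We first find the bare paths. By \eqref{eq:degree}, $T$ has at most $\Delta|P|\le n/4$ leaves. Deleting them gives a tree $T^\circ$ on at least $3n/4$ vertices. All leaves of $T^\circ$ lie in $P$, so $T^\circ$ has fewer than $|P|$ vertices of degree at least three. Let $J$ consist of these vertices, the set $P$, and the vertex $z$ if it lies in $T^\circ$. Then $|J|\le2|P|\le k$ by \eqref{eq:wires}. The components of $T^\circ-J$ are bare paths of $T$, and there are fewer than $|J|$ of them. They contain at least
\[
\frac{3n/4-|J|}{L^*+1}-|J|\ge5k-k\ge2k
\]
disjoint paths of length $L^*$. Each of these avoids $z$, so we may assume that $k$ of them lie in $T'$. Let $a_t$ and $b_t$ be the ends of the $t$-th such path. Deleting the inner vertices of the $k$ paths from $T'$ leaves a forest $F$ with $k+1$ components. We now proceed in four steps.

\emph{Step 1: two matchmakers.} Reserve $6m$ fresh vertices and divide them into two sets of size $3m$. Apply Lemma~\ref{lem:exceptional} (Exceptional Set) to each of them, and let every vertex of the corresponding exceptional set sponsor one new vertex. This gives two disjoint sets of at most $4m\le k$ vertices, all of whose supersets are matchmakers. With one more batch of fresh vertices, enlarge them to disjoint matchmakers $A$ and $A'$ of size $k$, and reserve $k+1$ further vertices. No load exceeds four.

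\emph{Step 2: the forest.} Grow the components of $F$ from these $k+1$ vertices, and call the embedding $\phi$. Write $A=\{x_1,\dots,x_k\}$. Use Corollary~\ref{cor:path} (Prescribed Ends) to join $\phi(a_t)$ to $x_t$ by a path of length $h$, for every $t\in[k]$.

\emph{Step 3: the linking system.} Apply Lemma~\ref{lem:linking} (Linking) with $I=A'$ and $O=\{\phi(b_t):t\in[k]\}$, and let $U$ be the resulting set. The number of reserved vertices is now
\[
|F|+2k+k(h-1)+k(L-1)=|F|+k(L^*-2)=|T'|-k\le3n/4.
\]
Loads were at most $\Delta+5\le q-4$ before this step, and they are at most $\Delta+9$ after it. So the reservation was safe at all times and the lemma did apply.

\emph{Step 4: the remaining vertices.} From here on we only keep the reservation $K$-extendable. Grow $T''$ from $\phi(z)$. This brings the number of reserved vertices to $n-k$, so it is possible by Lemma~\ref{lem:extension}(iii), \eqref{eq:degree}, and \eqref{eq:wires}. Since every vertex of $T$ has at most $\Delta$ children in $F$ and $T''$ together, all loads remain at most $\Delta+9<K$.

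Let $W$ be the set of the $k$ unreserved vertices. Lemma~\ref{lem:completion} (Completion) gives a perfect matching between $A$ and $W$, and another one between $A'$ and $W$. Together they form disjoint paths $x_tv_tx'_t$ with $v_t\in W$ and $x'_t\in A'$, for $t\in[k]$. By the linking property, $A'\cup U\cup O$ can be partitioned into paths of length $L$ that join each $x'_t$ to $\phi(b_t)$. We have now joined each $\phi(a_t)$ to $\phi(b_t)$ by a path of length $h+2+L=L^*$. These paths are disjoint, and their inner vertices avoid the image of $F\cup T''$. This completes the embedding of $T$.
\end{proof}

Propositions~\ref{prop:leaves} and~\ref{prop:paths} together prove Theorem~\ref{thm:main}.

\section{Random Graphs}
\label{sec:random}
To deduce Theorem~\ref{thm:gnp}, we need the following standard estimate. It is sharper for small $d$ than the one in~\cite{JKS}.

\begin{lemma}
\label{lem:gnp}
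There is an absolute constant $C_1$ such that, for every $d=d(n)\ge2$, the random graph $G(n,p)$ is a.a.s.\ an $(n,d)$-expander whenever $pn\ge C_1(d\log d+\log n)$.
\end{lemma}

\begin{proof}
Let $m:=\lceil n/(2d)\rceil$, and let $X$ be a set of size $x$ with $1\le x<m$. Then $x+dx\le3n/4$. If $C_1$ is large, the probability that $|N(X)|\le dx$ is at most
\[
\sum_{j\le dx}\binom nj(px)^j\euler^{-px(n-x-j)}\le\euler^{-pnx/4}\sum_{j\le dx}\frac{(pnx)^j}{j!}\le\euler^{-pnx/4}\Big(\frac{\euler pn}d\Big)^{dx}\le\euler^{-pnx/8}\le n^{-2x}.
\]
Summing over all $X$, we see that (E1) holds a.a.s. Moreover, $pm\ge(C_1/2)\log d$. So (E2) fails with probability at most
\[
\binom nm^2\euler^{-pm^2}\le\big((2\euler d)^2\euler^{-pm}\big)^m\le d^{-m}\le\frac1{dm}\le\frac2n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
Let $\mu:=\max\{\Delta,\log n/\log\log n\}$ and $d:=C_0\Delta\mu$, where $C_0$ is the constant of Theorem~\ref{thm:main}. For large $n$ we have $\log d\le3\log\mu$ and $\mu\log\mu\le\log n+\Delta\log\Delta$. Hence $d\log d\le3C_0\Delta(\log n+\Delta\log\Delta)$. The result follows from Lemma~\ref{lem:gnp} and Theorem~\ref{thm:main}.
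\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have proved that expansion of order $\Delta\max\{\Delta,\log n/\log\log n\}$ forces $\cT(n,\Delta)$-universality. This falls short of the statement one would most like to have, namely that for every $\Delta$ there is a constant $d$ such that all $(n,d)$-expanders are $\cT(n,\Delta)$-universal. That statement would answer the question of Alon, Krivelevich, and Sudakov~\cite{AKS}, and we have neither proved nor disproved it.

The dependence on $n$ enters our proof only through \eqref{eq:wires}. In particular, Proposition~\ref{prop:leaves} needs no more than $d\ge C\Delta^2$. In Case~2, the final matchings permute at least $m$ bare paths, and each of these needs length of order $\log n/\log d$ to be led back to its correct end. Since the depth in Theorem~\ref{thm:linking} is optimal, a better linking system cannot remove this cost. A natural test case for constant $d$ is a caterpillar whose legs are irregularly spaced, at distances much larger than $d$ but much smaller than $\log n$.

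Two further questions remain. First, we do not know whether the exponent two of $\Delta$ is needed when $\Delta=n^{o(1)}$. Second, the pigeonhole step in Lemma~\ref{lem:linking} gives no efficient way to find the linking system, and it would be interesting to have an explicit construction of the same depth.

\end{document}
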